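\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\FBF}{\operatorname{FBF}}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\title{Exotic Surfaces, One Stabilization and the Hopf Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Mukherjee found two systems of slice disks in the punctured $K3$ surface that have diffeomorphic complements, are topologically isotopic, and are not smoothly isotopic even after a connected sum with $S^2\times S^2$. We give a short proof of their theorem. The main observation is that on $K3\#(S^2\times S^2)$ the Hopf map converts the deck transformation of the spin structure into a full rotation of $H^+$, and that a mod $2$ Euler class detects this rotation. The proof does not use the theorems of Kronheimer--Mrowka and Lin on the Dehn twist of $K3\#K3$, or the value of any Seiberg--Witten invariant, and it computes no stable homotopy group.
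\end{abstract}

\maketitle

\section{Introduction}

On a spin $4$-manifold, finite dimensional approximation turns the Seiberg--Witten equations into a $\Pin$-equivariant map between spheres \cite{Furuta,BF}. A spin diffeomorphism that acts trivially on homology gives a loop of such maps, and its family Bauer--Furuta invariant $\FBF^{\Pin}$ is the obstruction to contracting this loop stably \cite{Szymik,KM,Lin}. Lin and Mukherjee \cite{LM} applied this invariant to knotted surfaces, by way of several calculations in equivariant stable homotopy theory. In this paper we replace all of those calculations by a dimension count and a comparison of Euler classes.

\subsection{Exotic surfaces}
Two properly embedded surfaces in a $4$-manifold form an \emph{exotic pair} if, relative to the boundary, they are ambiently isotopic in the topological category but not in the smooth one. A \emph{stabilization} is a connected sum with $S^2\times S^2$ away from the surfaces. Auckly, Kim, Melvin, Ruberman and Schwartz \cite{AKMRS} showed that one stabilization destroys every exotic pair of closed, connected, non-characteristic surfaces with simply connected complements. The first pair known to survive was the following one; see \cite{HKM} for later examples in other manifolds.

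\begin{theorem}[Lin--Mukherjee {\cite[Theorem 1.1]{LM}}]\label{thm:main}
Let $K3^\circ$ be the complement of an open ball in $K3$. Some link $L\subset\partial K3^\circ$ bounds two systems $D_L$ and $D'_L$ of disjoint smooth disks in $K3^\circ$ that have diffeomorphic complements and form an exotic pair both in $K3^\circ$ and in $K3^\circ\#(S^2\times S^2)$.
\end{theorem}

We use the disks of \cite{LM}: the cores of the $2$-handles of $K3$, and their images under the boundary Dehn twist. The argument runs as follows. Let $\tau$ be the deck transformation of the spin structure, that is, the nontrivial lift of the identity. If the two systems were smoothly isotopic after one stabilization, then on $K3\#(S^2\times S^2)$ the pair $(\id,\tau)$ would be isotopic to a spin diffeomorphism supported in the summand $S^2\times S^2$. By a dimension count and the connected sum formula, every such diffeomorphism has trivial invariant. This contradicts the next theorem.

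\subsection{The nonvanishing and vanishing theorems}

\begin{theorem}\label{thm:nonvanishing}
Let $X$ be a closed connected spin $4$-manifold with $b_1(X)=0$, $b^+(X)=4$ and $\sigma(X)=-16$. Then $\FBF^{\Pin}(X,\id,\tau)\neq0$.
\end{theorem}

For $K3\#(S^2\times S^2)$ this is recorded in \cite[Section 5.1]{LM} as a consequence of \cite{Lin}. Our contribution is a direct proof. For these Betti numbers the space of possible Bauer--Furuta maps is connected, so the actual map may be replaced by the Hopf map. The loop defined by $\tau$ is then given by a formula, and a Stiefel--Whitney class $w_2$ shows that it cannot be contracted. Thus the stabilization works in our favor, since it is what makes the space of maps connected.

The dimension count gives the whole vanishing theorem of \cite{LM}, so we include it. Theorem \ref{thm:main} needs only part (2), for $X=S^2\times S^2$.

\begin{theorem}[Lin--Mukherjee {\cite[Theorem 1.9]{LM}}]\label{thm:vanishing}
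Let $X$ be a closed connected spin $4$-manifold with $b_1(X)=0$, and let $(f,\widetilde f)$ be a spin diffeomorphism of $X$ inducing the identity on $H^*(X;\R)$.
\begin{enumerate}
\item If $2\chi(X)+3\sigma(X)=4$, then $\FBF^{H}(X,f,\widetilde f)=0$ for $H=S^1$ and $\{e\}$.
\item If $2\chi(X)+3\sigma(X)>4$, then $\FBF^{H}(X,f,\widetilde f)=0$ for $H=\Pin$, $S^1$ and $\{e\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:main} in \cite{LM} attaches a second copy of $K3$ and rests on three calculations.
\begin{enumerate}
\item[(a)] Kronheimer and Mrowka \cite{KM} use the Bauer--Furuta invariant of $K3$ to identify the non-equivariant invariant of the Dehn twist on $K3\#K3$ with $\eta^3\ne0$ in the third stable stem.
\item[(b)] Lin \cite{Lin} deduces that the $\Pin$-equivariant invariant survives a stabilization, using the transfer and the computation of an $S^1$-equivariant stable homotopy group.
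\item[(c)] Theorem \ref{thm:vanishing} is derived from the tom Dieck splitting and the Adams isomorphism.
\end{enumerate}
Qiu \cite{Qiu} recently replaced (c) by obstruction theory for sections of a bundle of stable mapping spaces. Our Lemma \ref{lem:connectivity} is the unstable form of the same dimension count. The principal simplification here is that (a) and (b) are no longer needed. Their place is taken by Proposition \ref{prop:rotation}, whose proof uses only ordinary mod $2$ cohomology. Like \cite{LM}, we quote the construction of the invariant, the connected sum formula (Theorem \ref{thm:sum}), and the topological triviality of the Dehn twist (Theorem \ref{thm:top}).
\end{remark}

\begin{remark}
Several other ingredients are borrowed. The passage from an isotopy of disks to a diffeomorphism supported in $S^2\times S^2$ is due to Lin and Mukherjee. Trading the Dehn twist for $\tau$, and trivializing the resulting bundles by right multiplication, are ideas of Kronheimer and Mrowka \cite[Sections 2 and 4]{KM}. The Hopf map is the familiar model for the Bauer--Furuta map of $K3$, and the role of $w_2(H^+)$ for families of $K3$ surfaces was found by Baraglia and Konno \cite{BK}. Tilton \cite{Tilton} closes up a hypothetical stable homotopy to a family over $S^2$, as we do, and then applies equivariant $K$-theory in the case of $K3\#K3$. Our comparison of Euler classes follows the method of Baraglia \cite{Baraglia}.
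\end{remark}

\noindent\textbf{Organization of the paper:} Section \ref{sec:FBF} collects the facts that we quote from gauge theory. Section \ref{sec:surfaces} derives Theorem \ref{thm:main} from Theorems \ref{thm:nonvanishing} and \ref{thm:vanishing}. Section \ref{sec:homotopy} contains the dimension count and the Euler class argument, and Section \ref{sec:properties} uses them to prove those two theorems.

\section{The Family Bauer--Furuta Invariant}\label{sec:FBF}

Write $G=\Pin=S^1\cup jS^1\subset\HH$. It acts on $\HH$ by left multiplication, and on the line $\Rt$ through $G/S^1=\{\pm1\}$. Representations are real and finite dimensional, and $S^V$ is the one-point compactification of $V$, based at $\infty$. For
\begin{equation}\label{eq:VW}
V=\HH^{m+p}\oplus\Rt^{n},\qquad W=\HH^{m}\oplus\Rt^{n+b},
\end{equation}
where $m\geq1$, $m+p\geq1$ and $n,b\geq0$, let $\M(V,W)$ be the space of based $G$-maps $S^V\to S^W$ that restrict on the $S^1$-fixed set to the standard inclusion $S^{n\Rt}\hookrightarrow S^{(n+b)\Rt}$. Loops in spaces of maps are free loops, parametrized by $t\in\R/\Z=\partial D^2$.

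\subsection{The invariant of a spin diffeomorphism}
We follow \cite[Section 3]{KM} and \cite[Section 2.2]{Lin}. Let $X$ be a closed connected spin $4$-manifold with $b_1(X)=0$ and a fixed homology orientation. A \emph{spin diffeomorphism} $(f,\widetilde f)$ is an orientation preserving diffeomorphism together with a lift to the spin structure. Assume that $f$ acts trivially on $H^*(X;\R)$.

Finite dimensional approximation of the Seiberg--Witten map along the fibers of the mapping torus gives a fiberwise based $G$-map between two sphere bundles over the circle. The $S^1$-fixed points are the configurations with zero spinor. On them the map is the linear injection $d^+\oplus d^*$, whose cokernel is the bundle $H^+$ of harmonic self-dual forms. The bundles are trivialized as follows. The spinor parts receive quaternionic trivializations, which exist and are unique up to homotopy because the groups $\mathrm{Sp}(N)$ are $1$-connected. The bundle $H^+$ is projected to a fixed maximal positive subspace of $H^2(X;\R)$. The bundle of $1$-forms may be taken trivial, and its trivialization is carried to its image by $d^+\oplus d^*$. The result is a loop
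\[
F_t\in\M(V,W),\qquad\text{with } p=-\sigma(X)/16\text{ and } b=b^+(X).
\]

This loop has a stable class in $\{\partial D^2_+\wedge S^V,S^W\}^G$. The invariant $\FBF^{G}(X,f,\widetilde f)$ is the pullback of this class by the connecting map $S^2\to\Sigma(\partial D^2_+)$ of the cofiber sequence $\partial D^2_+\to D^2_+\to S^2$. By exactness,
\begin{equation}\label{eq:criterion}
\FBF^G(X,f,\widetilde f)=0\iff
\begin{array}{l}
\text{for some representation $U$, the loop $\id_{S^U}\wedge F_t$}\\
\text{is null-homotopic through based $G$-maps.}
\end{array}
\end{equation}
The invariant depends only on the isotopy class of the pair $(f,\widetilde f)$. The invariants $\FBF^{S^1}$ and $\FBF^{\{e\}}$ are its restrictions to subgroups.

We allow every representation $U$, as in \cite{Lin}, whereas \cite{LM} allows only sums of $\R$, $\Rt$ and $\HH$. Theorems \ref{thm:nonvanishing} and \ref{thm:vanishing} hold under either convention, because we prove nonvanishing for all $U$ and vanishing with $U=0$.

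\subsection{The connected sum formula}
The following is the family version of Bauer's gluing theorem. It is the only result of \cite{Lin} that we use beyond the construction above.

\begin{theorem}[{\cite{Bauer}, \cite[Section 5]{KM}, \cite[Proposition 2.26]{Lin}}]\label{thm:sum}
Let $X_1$ and $X_2$ be closed simply connected spin $4$-manifolds of nonpositive signature. Let $(f,\widetilde f)$ be a spin diffeomorphism of $X_2$ that acts trivially on homology and is the identity over the ball used to form $X_1\#X_2$. Then
\[
\FBF^G(X_1\#X_2,\id\#f,\id\#\widetilde f)=\BF^G(X_1)\wedge\FBF^G(X_2,f,\widetilde f),
\]
where $\BF^G(X_1)$ is the Bauer--Furuta invariant of $X_1$.
\end{theorem}

\section{Exotic Surfaces and One Stabilization}\label{sec:surfaces}

In this section we prove Theorem \ref{thm:main}, assuming Theorems \ref{thm:nonvanishing} and \ref{thm:vanishing}.

\subsection{The disks}
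The $K3$ surface has a handle decomposition without $1$- or $3$-handles \cite[p.~305]{GS}. Write it as
\[
K3=B\cup([0,1]\times S^3)\cup(\text{$2$-handles})\cup B',
\]
where $B$ and $B'$ are $4$-balls, $\partial B=\{0\}\times S^3$, and the $2$-handles are attached along $\{1\}\times L$. Put $Y=K3\setminus\operatorname{int}B'$. Form $X=K3\#(S^2\times S^2)$ inside $B'$, and let $K3^\circ$ and $X^\circ$ be the complements of $\operatorname{int}B$ in $K3$ and $X$.

Choose a smooth essential loop $\gamma\colon[0,1]\to SO(4)$ based at the identity, and a smooth function $\beta\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For $s\in[0,1]$ define a diffeomorphism $\delta_s$, of $K3$ or of $X$, to be $\gamma(s)$ on $B$, to be
\[
(r,y)\longmapsto\bigl(r,\ \gamma(s+(1-s)\beta(r))\,y\bigr)
\]
on $[0,1]\times S^3$, and to be the identity elsewhere. Then $\delta_1=\id$, while $\delta=\delta_0$ is the identity near $B$ and restricts to the \emph{boundary Dehn twist} of $K3^\circ$ or $X^\circ$.

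\begin{theorem}[Orson--Powell \cite{OP}; see also \cite{KK}]\label{thm:top}
On a compact simply connected $4$-manifold with boundary $S^3$, the boundary Dehn twist is topologically isotopic to the identity relative to the boundary.
\end{theorem}

Let $D_L$ consist of $[0,1]\times L$ and the cores of the $2$-handles, and put $D'_L=\delta(D_L)$. The complement of $D_L\cup D'_L$ in $K3^\circ$ is connected, so stabilizing at any other small ball in this complement gives a triple diffeomorphic to $(X^\circ,D_L,D'_L)$.

\subsection{The disks survive a stabilization}

\begin{lemma}\label{lem:reduction}
Suppose that $D_L$ and $D'_L$ are smoothly isotopic in $X^\circ$ relative to the boundary. Then $(\id_X,\tau)$ is isotopic to $(\id_{K3}\#f,\id\#\widetilde f)$ for some spin diffeomorphism $(f,\widetilde f)$ of $S^2\times S^2$ that satisfies the hypotheses of Theorem \ref{thm:sum}.
\end{lemma}

\begin{proof}
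By uniqueness of collars, we may assume that the ambient isotopy taking $D'_L$ to $D_L$ is stationary near the boundary. Extend it over $B$ and compose it with $\delta$. This is an isotopy, stationary near $B$, from $\delta$ to a diffeomorphism $g$ of $X$ with $g(D_L)=D_L$. We improve $g$ by three more isotopies, each stationary on $B$.

First, $g$ restricts on each disk of $D_L$ to a diffeomorphism that is the identity near the boundary. The group of these is connected \cite{Smale}, so by isotopy extension we may assume that $g$ fixes $D_L$ pointwise.

Second, the derivative of $g$ on the normal bundle of each disk is a map $(D^2,\partial D^2)\to(GL_2^+(\R),I)$. It is null-homotopic because $\pi_2(GL_2^+(\R))=0$. By uniqueness of tubular neighborhoods, we may therefore assume that $g$ is the identity on an open neighborhood $O$ of $B\cup D_L$.

Third, $Y$ is a regular neighborhood of $B\cup D_L$, so there is an ambient isotopy $\psi_s$ fixing $B$ with $\psi_0=\id$ and $\psi_1(Y)\subset O$. After the isotopy $\psi_s^{-1}g\psi_s$, the map $g$ is the identity near $Y$.

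Since $X\setminus\operatorname{int}Y$ is a punctured $S^2\times S^2$, we now have $g=\id_{K3}\#f$. The path $\delta_{1-s}$, followed by the isotopies above, joins $\id_X$ to $g$. In particular $f$ acts trivially on homology. Lift this path to the spin structure, starting at $\tau$. On $B$ the path runs once around an essential loop of $SO(4)$, and the two ends of a lift of that loop to $\mathrm{Spin}(4)$ differ by $-1$. Hence the lifted path ends at the lift of $g$ that is the identity over $B$, and therefore over the connected set $Y$. This lift has the form $\id\#\widetilde f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\delta$ is a diffeomorphism between the complements of $D_L$ and $D'_L$. By Theorem \ref{thm:top}, the two systems are topologically isotopic relative to the boundary, both in $K3^\circ$ and in $X^\circ$.

Suppose that they are smoothly isotopic in $X^\circ$ relative to the boundary. By Lemma \ref{lem:reduction} and Theorem \ref{thm:sum},
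\[
\FBF^G(X,\id,\tau)=\BF^G(K3)\wedge\FBF^G(S^2\times S^2,f,\widetilde f).
\]
The right side is zero by Theorem \ref{thm:vanishing}(2), since $2\chi+3\sigma=8$ for $S^2\times S^2$. The left side is nonzero by Theorem \ref{thm:nonvanishing}. This is a contradiction.

Finally, the track of $D_L$ under a smooth isotopy of $K3^\circ$ is compact and has measure zero, so it misses some ball. Stabilizing in that ball would turn a smooth isotopy from $D_L$ to $D'_L$ in $K3^\circ$ into one in $X^\circ$. So there is no such isotopy in $K3^\circ$ either.
\end{proof}

\section{Equivariant Maps between Spheres}\label{sec:homotopy}

This section uses no gauge theory.

\subsection{A dimension count}
Part (2) of the following lemma is not needed for Theorem \ref{thm:main}.

\begin{lemma}\label{lem:connectivity}
Let $V$ and $W$ be as in \eqref{eq:VW}.
\begin{enumerate}
\item If $0\leq k\leq\dim W-\dim V$, then every map $\partial D^{k+1}\to\M(V,W)$ extends over $D^{k+1}$.
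\item If $\dim W=\dim V$, then every loop in $\M(V,W)$ is null-homotopic through based $S^1$-maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The given family and the standard inclusion together define a $G$-map
\[
A=(\partial D^{k+1}\times S^V)\cup(D^{k+1}\times S^{n\Rt})\longrightarrow S^W,
\]
which we must extend over $D^{k+1}\times S^V$. The one-dimensional group $G$ acts freely outside $A$. So $D^{k+1}\times S^V$ is built from $A$ by attaching cells $G\times D^i$ with $i\leq k+\dim V\leq\dim W$. The obstruction to extending over such a cell lies in $\pi_{i-1}(S^W)=0$.

(2) Take $k=1$ and $d=\dim W$, and consider the same extension problem for the group $S^1$. The cells $S^1\times D^i$ now have $i\leq d+1$, so the only obstruction \cite[Section II.3]{tomDieck} is the primary one,
\[
o\in H^{d+1}\bigl((D^2\times S^V)/S^1,\,A/S^1;\ \pi_d(S^W)\bigr).
\]
This group is $\Z$, because the complement of $A/S^1$ is a connected orientable $(d+1)$-manifold. Since the map on $A$ commutes with $j$, the class $o$ is fixed by the simultaneous action of $j$ on the space and on the coefficients. Now $j$ has determinant $(-1)^n$ on $V$ and reverses the $S^1$-orbits, so it acts on that manifold with degree $(-1)^{n+1}$. It acts on $S^W$ with degree $(-1)^{n+b}$, and $b=4p$ is even. Hence $o=-o$, and so $o=0$.
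\end{proof}

\subsection{The rotating Hopf map}
Identify $\Rt^4$ with $\operatorname{Im}\HH\oplus\R$ as a vector space, and define
\[
\mu\colon\HH\to\Rt^4,\qquad\mu(h)=(\bar h\,i\,h,\,0).
\]
This map is proper, is invariant under $S^1$, and satisfies $\mu(jh)=-\mu(h)$. So it extends to a based $G$-map $S^{\HH}\to S^{4\Rt}$. Under \emph{right} multiplication it satisfies
\begin{equation}\label{eq:hopf}
\mu(he^{\pi it})=\rho_t\,\mu(h),\qquad\text{where }\rho_t(y,c)=(e^{-\pi it}\,y\,e^{\pi it},\,c).
\end{equation}
As $t$ goes from $0$ to $1$, the map $\rho_t$ turns the plane spanned by $j$ and $k$ through one full revolution and fixes its orthogonal complement. Thus $\rho$ is an essential loop in $SO(4)$.

\begin{proposition}\label{prop:rotation}
Let $U$ be any representation of $G$. The loop
\[
\id_{S^U}\wedge\rho_t\mu\colon\ S^{U\oplus\HH}\longrightarrow S^{U\oplus\Rt^4}
\]
is not null-homotopic through based $G$-maps.
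\end{proposition}

We first recall a standard formula. All cohomology has coefficients in $\Z/2$. Let $\Gamma$ be a finite group acting trivially on $S^2$, so that its Borel cohomology is $H^*_\Gamma(S^2)=H^*(B\Gamma)[x]/(x^2)$ with $x$ of degree $2$. For a $\Gamma$-vector bundle $P$ over $S^2$, write $S^P$ for its fiberwise compactification, $\theta_P$ for its equivariant Thom class, and $e(P)$ for its equivariant mod $2$ Euler class. A fiberwise based $\Gamma$-map $\Psi\colon S^P\to S^{R}$ has a degree in $H^*_\Gamma(S^2)$, defined by $\Psi^*\theta_{R}=\deg\Psi\cdot\theta_P$. Suppose that $\Psi$ restricts to $\Psi'\colon S^{P'}\to S^{R'}$ for invariant subbundles $P'\subset P$ and $R'\subset R$. Pulling $\theta_R$ back to $S^{P'}$, through $S^P$ and through $S^{R'}$, gives
\begin{equation}\label{eq:degree}
\deg\Psi\cdot e(P/P')=\deg\Psi'\cdot e(R/R').
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rotation}]
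Suppose that the loop extends over a disk. Let $E\to S^2$ be the $G$-vector bundle with fiber $\Rt^4$ and clutching function $\rho$. The extension over one hemisphere and the constant family $\id_{S^U}\wedge\mu$ over the other fit together to give a fiberwise based $G$-map over $S^2$,
\[
\Phi\colon S^{U\oplus\HH}\longrightarrow S^{U\oplus E}.
\]
Here representations are regarded as trivial bundles.

Restrict the action to $Q=\{\pm1,\pm i,\pm j,\pm k\}$, and put $\overline Q=Q/\{\pm1\}\cong(\Z/2)^2$. Let $w$ denote $w_1(\Rt)$ for either group. Since $\rho$ is essential, the bundle underlying $E$ has total Stiefel--Whitney class $1+x$. Both groups act on $E$ by the character $\Rt$, so
\[
e(E)=w^4+xw^2.
\]

The irreducible real representations of $Q$ are $\HH$ and the four characters of $\overline Q$. So $U=U_0\oplus U_1\oplus\HH^l$, where $U_0$ is trivial and $U_1$ is a sum of nontrivial characters. On the fixed sets of $Q$ and of $-1$, the map $\Phi$ restricts respectively to
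\[
\Phi_0\colon S^{U_0}\to S^{U_0}\qquad\text{and}\qquad\Phi_1\colon S^{U_0\oplus U_1}\to S^{U_0\oplus U_1\oplus E}.
\]
The degree of $\Phi_0$ lies in $H^0$, and it equals $1$ because $\Phi_0$ is the identity over one hemisphere. Formula \eqref{eq:degree} for $\Phi_1$ and $\Phi_0$, with $\Gamma=\overline Q$, reads
\[
\deg\Phi_1\cdot e(U_1)=e(U_1)\,e(E).
\]
The class $e(U_1)$ is a product of nonzero linear forms in the polynomial ring $H^*(B\overline Q)$, so it can be cancelled. Thus $\deg\Phi_1=e(E)$, and this remains true after pulling back to $Q$.

Now apply \eqref{eq:degree} to $\Phi$ and $\Phi_1$, with $\Gamma=Q$. Writing $v=e(\HH)\in H^4(BQ)$, we get
\[
\deg\Phi\cdot v^{l+1}=(w^4+xw^2)\,v^l.
\]
The source and target of $\Phi$ have equal rank, so $\deg\Phi$ is $0$ or $1$. Comparing coefficients of $x$ gives $w^2v^l=0$ in $H^*(BQ)$.

This is impossible. The abelianization of $Q$ is $(\Z/2)^2$, so the surjection $w\colon Q\to\Z/2$ does not lift to $\Z/4$, and its Bockstein $w^2$ is therefore nonzero. Moreover $Q$ acts freely on the unit sphere $S^3\subset\HH$, so there is a Gysin sequence
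\[
H^{i+3}(S^3/Q)\longrightarrow H^i(BQ)\xrightarrow{\ v\ }H^{i+4}(BQ).
\]
Its first term vanishes for $i\geq1$. Hence $w^2v^l\neq0$.
\end{proof}

\section{Vanishing and Nonvanishing of the Invariant}\label{sec:properties}

For the loop $F_t\in\M(V,W)$ of Section \ref{sec:FBF}, we have
\begin{equation}\label{eq:index}
\dim W-\dim V=b^+(X)+\frac{\sigma(X)}4=\frac{2\chi(X)+3\sigma(X)-4}{4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
If $2\chi(X)+3\sigma(X)>4$, the integer \eqref{eq:index} is at least $1$. By Lemma \ref{lem:connectivity}(1) with $k=1$, the loop $F_t$ is null-homotopic in $\M(V,W)$. So $\FBF^G$ and its restrictions vanish. If $2\chi(X)+3\sigma(X)=4$, then Lemma \ref{lem:connectivity}(2) shows in the same way that $\FBF^{S^1}$ and $\FBF^{\{e\}}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}]
Fix a metric on $X$ and a finite dimensional approximation $F\in\M(V,W)$ of its Seiberg--Witten map. Here $p=1$ and $b=4$, so
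\[
V=U\oplus\HH,\qquad W=U\oplus\Rt^4,\qquad\text{where }U=\HH^m\oplus\Rt^n.
\]
The deck transformation acts by $-1$ on spinors and trivially on forms, just as $-1\in G$ does. So the approximation for $(\id,\tau)$ is the constant map $F$ over $[0,1]$, with the two ends of the source and of the target glued by $-1\in G$.

Let $r_t$ act on $V$ and on $W$ by right multiplication with $e^{\pi it}$ on each copy of $\HH$, and trivially on each copy of $\Rt$. This is a path from the identity to the gluing map, and it is quaternion-linear on the spinor parts. It therefore provides the trivializations prescribed in Section \ref{sec:FBF}, and the loop of $(\id,\tau)$ is
\[
F_t=r_t^{-1}\circ F\circ r_t.
\]
This formula assigns a loop in $\M(V,W)$ continuously to every $F\in\M(V,W)$. Since $\dim V=\dim W$, Lemma \ref{lem:connectivity}(1) with $k=0$ says that $\M(V,W)$ is path connected. Up to homotopy of the loop, we may thus take $F=\id_{S^U}\wedge\mu$. Then \eqref{eq:hopf} gives
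\[
F_t=\id_{S^U}\wedge\rho_t\mu.
\]
By Proposition \ref{prop:rotation}, no suspension of this loop is null-homotopic. By \eqref{eq:criterion}, we conclude that $\FBF^G(X,\id,\tau)\neq0$.
\end{proof}

\end{document}
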